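# Sharp Speed Asymptotics for Ballistic Deposition in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ballistic deposition on $\mathbb Z^d$ under the two standard sticking rules, and determine its growth speed up to a vanishing additive error as $d\to\infty$. For the nearest-neighbor rule the speed is $z_d-5/\log z_d+O((\log d)^{-2})$, where $z_d(\log z_d-1)=2d$. In particular, the deposit has density $(1+o(1))\log d/(2d)$. For the next-nearest-neighbor rule the speed is $2ed-2.1117\ldots+o(1)$, with an explicit constant. In both cases the leading term is the front speed of a branching random walk, and the correction comes from closed walks of length at most four. For the second rule, we also characterize the vertex-transitive graphs on which the branching speed is asymptotically attained.

## 1. Introduction

### 1.1. The Model

Let $G=(V,E)$ be a connected vertex-transitive graph of finite degree $\Delta$, with a marked vertex $o$. Write $N[x]$ for the set consisting of $x$ and its neighbors. Particles fall at the points of a rate-one Poisson process $\Pi$ on $V\times(0,\infty)$. Every site has a height, initially zero. When a particle falls at $x$, the height there is updated by one of the rules

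$$h(x)\leftarrow\max\Big\{h(x)+1,\ \max_{y\sim x}h(y)\Big\},\tag{NN}$$

$$h(x)\leftarrow 1+\max_{y\in N[x]}h(y).\tag{NNN}$$

These are *nearest-neighbor* and *next-nearest-neighbor* ballistic deposition. We are interested in the speed

$$v(G):=\lim_{t\to\infty}\frac{\mathbb E h_t(o)}{t},$$

which exists by Lemma 2.1. We write $v_{\rm nn}$ or $v_{\rm nnn}$ when the rule matters.

The model describes the growth of a porous sediment. Each column receives one particle per unit time on average, so $1/v$ is the density of the deposit. Rule (NNN) also describes the parallel simulation of a particle system, in which an update must wait for all earlier updates in its neighborhood [Lub88]. There $v_{\rm nnn}$ is the number of parallel rounds needed per unit of simulated time.

No formula is known for either speed on $\mathbb Z^d$ in any dimension. We address three questions: a) the leading behavior as $d\to\infty$, b) the first correction due to the lattice, and c) the class of graphs on which the leading behavior persists.

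### 1.2. Main results

Let $z_d>e$ be the unique solution of

$$z_d(\log z_d-1)=2d.$$

Thus $z_d\sim 2d/\log d$.

**Theorem 1.1 (Nearest-neighbor rule).** *As $d\to\infty$,*

$$v_{\rm nn}(\mathbb Z^d)=z_d-\frac{5}{\log z_d}+O\big((\log d)^{-2}\big).$$

**Theorem 1.2 (Next-nearest-neighbor rule).** *As $d\to\infty$,*

$$v_{\rm nnn}(\mathbb Z^d)=e(2d+1)-3-\frac1e-\frac{2e}{e+1}+O(d^{-1/5}).$$

The two deposits therefore have densities asymptotic to $\log d/(2d)$ and $1/(2ed)$, respectively.

We next consider general graphs. Let $P$ be the transition matrix of the walk that moves from $x$ to a uniform element of $N[x]$, and put

$$q(G):=(\Delta+1)P^4(o,o)\in(0,1].$$

**Theorem 1.3 (Transitive graphs).** *Every connected vertex-transitive graph of finite degree $\Delta$ satisfies*

$$v_{\rm nnn}(G)\le \frac{e(\Delta+1)}{1+q(G)/8}.$$

*Along any sequence of such graphs, $v_{\rm nnn}(G)/(\Delta+1)\to e$ if and only if $q(G)\to0$.*

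**Remark 1.4.** The condition $q(G)\to0$ holds for hypercubes of growing dimension. It fails for complete graphs, for complete bipartite graphs, and for spread-out lattices of fixed dimension. Large degree alone therefore does not give the branching speed.

### 1.3. Roadmap for the proofs

Heights are maximal gains of time-ordered chains of Poisson points. Counting all chains gives an upper bound $v^\star$, equal to $z_d$ under (NN) and to $e(2d+1)$ under (NNN). This overcounts, because several chains can join the same two points. We select one *optimal* chain between any two points and count only these.

**Upper bound.** An optimal chain has no short improving detour. This costs a factor $1-\delta$ per step, where $\delta$ is of order $1/d$ and can be computed. The speed is therefore at most about $v^\star(1-\delta)$.

**Lower bound.** On chains with about $d^{5/4}$ steps, longer detours are negligible. Optimal chains with a common root form a tree, so their second moment is that of a branching process. This yields a fast chain with a probability that is not too small. We then make many attempts from well-separated sites, and restart.

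### 1.4. Literature review

a) **Ballistic deposition.** The model goes back to Vold [Vol59]. Seppäläinen [Sep00] proved a strong law for the interface. Penrose [Pen08] studied growth and roughness through a duality that we use in Lemma 2.1. For (NNN) on long cycles, Atar, Athreya and Kang [AAK01] proved that the speed lies between $3.21$ and $5.35$. Braun [Bra20] extended their upper bound to general finite graphs and computed several speeds exactly. Path counting and a greedy choice of points give $2d+1\le v_{\rm nnn}(\mathbb Z^d)\le e(2d+1)$. The complete graph has recently been studied numerically as an infinite-dimensional substrate [MMCR26].

b) **High-dimensional first-passage percolation.** The analogous question for first-passage times was studied by Kesten [Kes86], Dhar [Dha88], and Auffinger and Tang [AT16]. Our count of optimal chains is closest to Martinsson's count of uncontested particles on the hypercube [Mar16].

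c) **Branching random walks.** The front speed on a tree is classical [Kin75]. The combination of cyclic shifts, a second moment and amplification follows McDiarmid [McD95] and Addario-Berry and Reed [AR09]. In Section 6 we couple with a branching process over a short window and then restart in a fresh environment. Dey and Kim [DK26] use this technique for spread-out first-passage percolation.

We know of no earlier proof of even the leading term in Theorem 1.1 or Theorem 1.2.

### 1.5. Notations

On $\mathbb Z^d$ we write $D=2d$ and $\mathcal N=N[0]$. Distances are graph distances, and $d$ is always sufficiently large. The positive constants $c,C$ are absolute and may differ between occurrences.

### 1.6. Organization of the paper

Section 2 introduces chains and their tilted law. Section 3 proves the upper bounds. Section 4 contains the second moment argument, and Section 5 completes the proofs of Theorems 1.1 and 1.2. Section 6 proves Theorem 1.3, and Section 7 lists open problems. Two auxiliary lemmas are proved in Appendix A.

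## 2. Preliminary results

We use three standard facts about Poisson processes.

- *Mecke formula* [LP18, Theorem 4.4]. The expected sum of a nonnegative function over tuples of distinct points of $\Pi$ is the integral, over deterministic tuples, of its expectation with the tuple added to $\Pi$.
- *Harris inequality* [LP18, Theorem 20.4]. Decreasing events are positively correlated.
- *BK inequality* [vdB96]. Let $A,B$ be increasing events depending on a bounded region. The probability that $\Pi$ contains two disjoint sets of points, one in $A$ and one in $B$, is at most $\mathbb P(A)\mathbb P(B)$.

### 2.1. Chains and duality

Put $g(x,x)=1$. For adjacent $x,y$, put $g(x,y)=0$ under (NN) and $g(x,y)=1$ under (NNN). Both rules then read

$$h(x)\leftarrow\max_{y\in N[x]}\{h(y)+g(y,x)\}.$$

A *chain* with $n$ steps is a sequence $\pi=(p_0,\dots,p_n)$ of space-time points $p_i=(x_i,t_i)$ such that

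$$t_0<\dots<t_n,\qquad x_i\in N[x_{i-1}],\qquad p_1,\dots,p_n\in\Pi.$$

Its *root* $p_0$ need not belong to $\Pi$, and is $(o,0)$ unless stated otherwise. Step $i$ has duration $s_i=t_i-t_{i-1}$. It is *vertical* if $x_i=x_{i-1}$, and *lateral* otherwise. The *gain* of $\pi$ is $\sum_i g(x_{i-1},x_i)$.

Let $H_t$ be the largest gain of a chain ending by time $t$. The expected number of such chains with $n$ steps is $((\Delta+1)t)^n/n!$, so $H_t$ is integrable. The same count backwards in time shows that the heights are well defined.

**Lemma 2.1.** *The speed exists and equals $\sup_{t>0}\mathbb EH_t/t<\infty$.*

*Proof.* Restart at time $t$ from the final site of a chain attaining $H_t$. This gives $\mathbb EH_{t+s}\ge\mathbb EH_t+\mathbb EH_s$, so $\mathbb EH_t/t$ converges to its supremum. The supremum is finite by the count above.

Unfolding the update rule shows that $h_t(o)$ is one plus the largest gain of a chain that is rooted at a point of $\Pi$ and ends at site $o$ by time $t$. It is zero if there is no such chain.

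Now reverse time. The chain starts at site $o$, and it is best to start at the first point there. Hence

$$\mathbb Eh_t(o)=\int_0^te^{-s}(1+\mathbb EH_{t-s})\,ds,$$

and the claim follows. ∎

### 2.2. The tilted law

From here to the end of Section 5, $G=\mathbb Z^d$. Write $u_i=x_i-x_{i-1}$ and $g(u)=g(0,u)$. Set $z=z_d$ under (NN) and $z=e$ under (NNN), and define

$$\lambda:=\sum_{u\in\mathcal N}z^{g(u)},\qquad v^\star:=\frac{\lambda}{\log z}.$$

Under (NN), $\lambda=z+D=z\log z$ and $v^\star=z$. Under (NNN), $\lambda=v^\star=e(D+1)$. In both cases $D+1\le\lambda\le4D$.

Let $Q$ be the law under which all $u_i$ and $s_i$ are independent, with

$$Q(u_i=u)=z^{g(u)}/\lambda,\qquad s_i\sim\mathrm{Exp}(\lambda).$$

We write $Q[\,\cdot\,]$ for expectation. Both $g(u_i)\log z$ and $\lambda s_i$ have mean one, so

$$S_j:=\sum_{i\le j}\big(g(u_i)\log z-\lambda s_i\big)$$

is a centered random walk. The density of the first $n$ steps is $e^{S_n}$. The Mecke formula therefore gives, for $F\ge0$,

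$$\mathbb E\sum_{\pi\text{ with }n\text{ steps}}F(\pi,\Pi)=Q\big[e^{-S_n}\,\mathbb EF(\pi,\Pi\cup\pi)\big].\tag{2.1}$$

Under (NNN) we call every step *free*. Under (NN) we call only the lateral steps free. The *schedule* of a chain consists of its durations and its set of free steps. It determines every $S_j$.

Let $Q^\circ$ denote $Q$ conditioned on the schedule. Under $Q^\circ$ the free steps are independent. They are uniform on $\mathcal N$ for (NNN), and uniform on $\mathcal N\setminus\{0\}$ for (NN).

### 2.3. Optimal chains

Consider two different chains with the same first and last points. One is *better* than the other if it has larger gain, or if the gains are equal and it has the earlier point at the first index where they differ. Almost surely this is a total order. The best chain is called *optimal*.

Replacing a piece of a chain by a better piece gives a better chain. Pieces of optimal chains are therefore optimal. In particular:

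**(T)** Two optimal chains with the same root share an initial piece and have no later point in common.

A *detour* over $[i,j]$ is a chain from $p_i$ to $p_j$, other than $(p_i,\dots,p_j)$, with no interior point on $\pi$. It may consist of a single step. It is *improving* if it is better than $(p_i,\dots,p_j)$. By splitting a competing chain at its common points with $\pi$, we see that $\pi$ is optimal if and only if it has no improving detour.

For deterministic $\pi$, let $\mathsf p(\pi)$ be the probability that $\pi$ is optimal in $\Pi\cup\pi$.

### 2.4. Two estimates

The following lemmas are proved in Appendix A.

**Lemma 2.2 (Random walk bounds).** *Let $u_1,\dots,u_k$ be independent and $\mathcal N$-valued.*

*a) Suppose that they are identically distributed, vanish with probability at most $1/2$, and are otherwise uniform unit vectors. Then*

$$\max_y\mathbb P(u_1+\dots+u_k=y)\le Ce^{-c\min(k,d)}.$$

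*b) Suppose that each takes any given value with probability at most $1/D$. Then*

$$\mathbb P(u_1+\dots+u_k=0)\le k^kD^{-\lceil k/2\rceil}.$$

**Lemma 2.3 (Products of local factors).** *Let $\xi_1,\dots,\xi_{k+1}$ be independent, and let $c_i\in[0,1]$ be a function of $(\xi_i,\xi_{i+1})$. Suppose that, for some $\eta\le1/8$ and all $i$,*

$$\mathbb E(1-c_i)\le\eta,\qquad \mathbb E[(1-c_i)(1-c_{i+1})]\le\eta^2.$$

*Put $\Phi=\prod_{i\le k}c_i$. Then the following hold.*

*a) $\mathbb E\Phi=\exp\big(-\sum_i\mathbb E(1-c_i)+O(k\eta^2)\big)$.*

*b) If $F\ge0$ depends on $m$ consecutive $\xi_i$, then $\mathbb E[F\Phi]\le e^{4\eta(m+1)}\,\mathbb EF\,\mathbb E\Phi$.*

## 3. Local optimality analysis: upper bounds in Theorems 1.1 and 1.2

Fix a deterministic $\pi$. Call an index $i$ *plain* if steps $i$ and $i+1$ are free. Call it *special* if it is plain and either $u_i=0$ or $u_{i+1}=-u_i$. Set

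$$B_i:=N[x_{i-1}]\cap\big(N[x_i]\cup N[x_{i+1}]\big).$$

For plain $i$, let $\mathcal C_i$ be the event that the following conditions hold:

1. $\Pi$ has no point in $B_i\times(t_{i-1},t_i)$;
2. there is no three-step detour over $[i-1,i]$;
3. under (NN), $i$ is not special.

For other $i$, let $\mathcal C_i$ be the sure event. Put $c_i=\mathbb P(\mathcal C_i)$ and

$$\delta:=Q[1-c_1].$$

A violation of condition 1 or 2 gives a detour with no smaller gain and an earlier first point. A violation of condition 3 allows two lateral steps to be replaced by a vertical step. Thus an optimal $n$-step chain satisfies $\mathcal C_1,\dots,\mathcal C_{n-1}$.

These events are decreasing. They are independent because they concern disjoint time intervals. Moreover, $\mathcal C_i$ involves only sites within distance two of $x_{i-1}$.

**Lemma 3.1 (Cost per step).** *We have*

$$\delta=\begin{cases}\dfrac5D+O\Big(\dfrac1{D\log D}\Big)&\text{under (NN)},\\[3mm] \dfrac1D\Big(\dfrac3e+\dfrac1{e^2}+\dfrac2{e+1}\Big)+O(D^{-2})&\text{under (NNN)}.\end{cases}$$

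*Furthermore, for every $k$,*

$$Q\Big[\prod_{i\le k}c_i\Big]=\exp\big(-k\delta+O(kD^{-2})\big).\tag{3.1}$$

*Proof.* Let $i$ be plain and write $s=s_i$. If $i$ is special, then $c_i=0$ under (NN). Under (NNN) we then have $B_i=N[x_{i-1}]$, so condition 1 implies condition 2 and $c_i=e^{-(D+1)s}$.

Suppose that $i$ is not special. Then $B_i$ consists of $x_{i-1}$ and $x_i$, together with $x_{i-1}+u_{i+1}$ when $u_{i+1}$ is a unit vector perpendicular to $u_i$.

Given condition 1, a three-step detour must pass through $x_{i-1}+y$ and then $x_i+y$, where $y\ne u_{i+1}$ is a unit vector perpendicular to $u_i$. There are $D-|B_i|$ such pairs of sites. They are disjoint from one another and from $B_i$. Hence

$$c_i=e^{-|B_i|s}\,(1-\psi(s))^{D-|B_i|},$$

where $\psi(s)$ is the probability that a point at one given site precedes a point at another within time $s$. We have $e^{-2s}s^2/2\le\psi(s)\le s^2/2$. In every case, therefore,

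$$1-c_i\le\mathbf 1\{i\text{ special}\}+3s_i+Ds_i^2/2.\tag{3.2}$$

In the perpendicular case, the Bonferroni inequalities give

$$1-c_i=3s+Ds^2/2+O\big((1+Ds)^4D^{-2}\big).$$

The mean of this expression is $3/\lambda+D/\lambda^2+O(D^{-2})$. Given that $i$ is plain, the perpendicular case has probability $1-O(1/D)$.

Under (NNN), an index is special with probability $2/D+O(D^{-2})$, and $Q[1-e^{-(D+1)s}]=1/(e+1)$. This gives the second formula for $\delta$. Under (NN) we obtain

$$\delta=\Big(1-\frac1{\log z}\Big)^2\Big(\frac1D+\frac3\lambda+\frac D{\lambda^2}\Big)+O(D^{-2}),$$

which gives the first, since $\lambda=D(1+O(1/\log D))$.

Finally, for every schedule,

$$Q^\circ(i\text{ special})\le 2/D,\qquad Q^\circ(i\text{ and }i+1\text{ special})\le4/D^2.\tag{3.3}$$

By (3.2) and (3.3), Lemma 2.3 applies with $\xi_i=(u_i,s_i)$ and $\eta=C/D$. This proves (3.1). ∎

**Proposition 3.2.** *Under either rule, $v(\mathbb Z^d)\le v^\star(1-\delta+CD^{-4/3})$.*

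*Proof.* The variable $z^{H_t}$ is at most the sum of $z^{\rm gain}$ over optimal chains ending by time $t$. Put $\delta'=\delta-CD^{-2}>0$. By (2.1) and (3.1), the expected contribution of the $n$-step chains is

$$Q\big[e^{\lambda t_n}\mathsf p(\pi);\,t_n\le t\big]\le\min\Big\{\frac{(\lambda t)^n}{n!},\ e^{\lambda t-(n-1)\delta'}\Big\}.$$

Let $\varepsilon=D^{-1/3}$. Use the first bound and the Poisson lower tail for $n<(1-\varepsilon)\lambda t$, and the second bound otherwise. For some $C_D$ independent of $t$,

$$\mathbb Ez^{H_t}\le e^{\lambda t}\big(e^{-\varepsilon^2\lambda t/2}+C_De^{-(1-\varepsilon)\delta'\lambda t}\big).$$

Since $\varepsilon^2/2\ge\delta$, Jensen's inequality and $t\to\infty$ complete the proof. ∎

## 4. Second moment analysis

Throughout Sections 4 and 5, set

$$n=\lfloor D^{5/4}\rfloor,\qquad \ell=(\log D)^6,\qquad f(m)=m^{3/4}+\ell.$$

Since $n^{3/4}\le D^{15/16}$, we have

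$$f(m)+\log D+\ell^2m/D=o(\min(m,d))\quad\text{uniformly for }\ell^2/2\le m\le n.\tag{4.1}$$

The argument has three parts.

- **L1.** Almost all schedules are regular.
- **L2.** For a regular schedule, the local factors account for essentially the whole cost of optimality.
- **L3.** A barrier on $S_j$ controls the second moment.

### 4.1. Regular schedules

For $0\le i<n$, put $i^+=\min(i+4,n)$ and $\tau_i=t_{i^+}-t_i$. Call $i$ *rough* if one of the steps $i+1,\dots,i^+$ is not free. There are no rough indices under (NNN).

A schedule is *regular* if it satisfies the following conditions.

**(R1)** For all $0\le i<j\le n$, with $m=j-i$,

$$|\lambda(t_j-t_i)-m|\le f(m),\qquad \Big|\log z\sum_{r=i+1}^jg(u_r)-m\Big|\le f(m).$$

**(R2)** $\sum_{i<n}Q^\circ[1-c_i]\le n\delta+1$.

**(R3)** $\sum_{i\text{ rough}}(1+\lambda\tau_i)^2\le200\,n/\log D$.

In particular, (R1) gives $|S_j-S_i|\le2f(j-i)$ and $\lambda s_i\le\ell+2$.

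**Lemma 4.1.** *The schedule is regular with $Q$-probability at least $1-e^{-c(\log D)^2}$.*

*Proof.* We have $f(m)^2/m\ge m^{1/2}+\ell^2/m\ge(\log D)^4$. For (R1), apply Bernstein's inequality to the durations and Hoeffding's inequality to the gains, and take a union bound over $i,j$.

For (R2) and (R3), replace a summand by zero whenever it involves a duration greater than $(\ell+2)/\lambda$. This changes nothing on (R1) and does not increase the means.

The summands in (R2) now have mean at most $\delta$, and they are at most $C\ell^2/D$ by (3.2) and (3.3). Those in (R3) have mean at most $116/\log z$ and are at most $C\ell^2$. In each sum, terms in the same residue class modulo four are independent. Hoeffding's inequality bounds both failure probabilities by $e^{-\sqrt D}$. ∎

### 4.2. The probability of optimality

Put $a_0=0$ under (NNN). Under (NN), put $a_0=C_0n/(D\log D)$ for a sufficiently large constant $C_0$.

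**Proposition 4.2.** *For every regular schedule, $Q^\circ[\mathsf p(\pi)]\ge c\,e^{-n\delta-a_0}$.*

*Proof.* Append an independent free step $u_{n+1}$, so that $\mathcal C_n$ is defined. For a free step $i\le n$, let $\hat c_i=c_i$ if $i$ is plain. Otherwise let $\hat c_i$ be the indicator that $u_i$ is not opposite to the next free step. Put

$$\Phi=\prod_{i\le n\text{ free}}\hat c_i.$$

By (3.2), (3.3) and (R1), Lemma 2.3 applies to the sequence of free steps under $Q^\circ$, with $\eta=C\ell^2/D$. Each non-plain factor has mean $1-1/D$. Such factors occur only under (NN), and by (R1) there are $O(n/\log D)$ of them. Since $n\eta^2=o(1)$, condition (R2) gives

$$Q^\circ[\Phi]\ge c\,e^{-n\delta-a_0/2}.\tag{4.2}$$

For a detour over $[i,j]$, write $m=j-i$ and $\tau=t_j-t_i$. Let $k$ be its number of steps, and let $m'$ be the number of free steps of $\pi$ that it replaces. Call the detour *small* if $m'+k\le4$.

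**Step 1. Small detours.** We claim that

$$\mathbb P(\text{no small improving detour})\ge e^{-a_0/2}\,\Phi.\tag{4.3}$$

Under (NNN), an improving detour has $k\ge m=m'$. The small cases are $(m,k)=(1,2),(1,3),(2,2)$. In the last case the interior point must precede $p_{i+1}$. All three are excluded by $\mathcal C_{i+1}$, which proves (4.3).

Under (NN), we may assume that $\Phi>0$. Then no two successive lateral steps are opposite, and $\Phi=\mathbb P(\bigcap_{i\le n}\mathcal C_i)$. An improving detour has at least $m-m'$ vertical steps, so a small one has $m\le4$. There are four cases.

- *$m'=0$.* A one-step detour is not improving. Suppose that an improving detour has no interior point at site $x_i$. By parity it has exactly two lateral steps, and it also has a vertical step. It therefore has two points at one neighbor of $x_i$.
- *$m'=1$.* A one-step detour is not improving. Any other detour has an interior point at $x_i$ or $x_j$, or passes through $x_i+y$ and then $x_j+y$ for a unit vector $y$.
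- *$m'=2$.* The endpoints are at distance two. The detour passes through one of their at most two common neighbors.
- *$m'=3$.* The detour is a single lateral step. It has gain zero and a later first point, so it is not improving.

If $i$ is not rough, then $m=m'$ and $i+1$ is plain. The list then shows that $\mathcal C_{i+1}$ excludes every small improving detour starting at $p_i$.

If $i$ is rough, the list bounds the probability of such a detour by

$$4(2\tau_i+D\tau_i^2/2)\le C(1+\lambda\tau_i)^2/D\le1/2.$$

The Harris inequality and (R3) now give (4.3).

**Step 2. Other detours with $m\le\ell^2$.** Let $R_{ij}$ be the expected number, given $\pi$, of improving detours over $[i,j]$ that are not small. Given the schedule, it depends on $m'$ consecutive free steps.

A given $k$-step walk from $x_i$ to $x_j$ carries, in expectation, at most $\tau^{k-1}/(k-1)!$ detours. Put $r=m'+k$. By Lemma 2.2(b), the contribution of $k$-step detours to $Q^\circ[R_{ij}]$ is at most

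$$(D+1)\frac{((D+1)\tau)^{k-1}}{(k-1)!}\min\big\{1,\ r^rD^{-\lceil r/2\rceil}\big\}.$$

Here $(D+1)\tau\le3\ell^2$ by (R1), so the terms with $k>\ell^3$ sum to at most $D^{-2}$. The remaining terms have $5\le r\le2\ell^3$. Hence

$$Q^\circ[R_{ij}]\le D^{-2}+2D\sum_{r\ge5}(6\ell^5)^rD^{-\lceil r/2\rceil}\le C\ell^{30}D^{-2}.\tag{4.4}$$

**Step 3. Detours with $m>\ell^2$.** By (R1), an improving detour satisfies $z^{\rm gain}e^{-\lambda\tau}\ge e^{-2f(m)}$. Weighting detours by the left-hand side gives

$$R_{ij}\le\lambda e^{2f(m)}\,\nu(x_j-x_i),$$

where

$$\nu(y):=\sum_{k\ge1}e^{-\lambda\tau}\frac{(\lambda\tau)^{k-1}}{(k-1)!}\,Q(u_1+\dots+u_k=y).$$

The function $\nu$ is a probability distribution determined by the schedule. Also $m'\ge m/2$ by (R1). Applying Lemma 2.2(a) to $x_j-x_i$, we obtain

$$Q^\circ[R_{ij}]\le C\lambda e^{2f(m)-c\min(m,d)}.\tag{4.5}$$

**Step 4. Conclusion.** The Harris inequality and (4.3) give

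$$\mathsf p(\pi)\ge e^{-a_0/2}\,\Phi\Big(1-\sum_{i<j}R_{ij}\Big).$$

By Lemma 2.3(b), together with (4.1), (4.4) and (4.5),

$$\sum_{i<j}Q^\circ[\Phi R_{ij}]\le\big(Cn\ell^{32}D^{-2}+e^{-c\ell^2}\big)Q^\circ[\Phi]=o(1)\,Q^\circ[\Phi].$$

The proposition follows from (4.2). ∎

### 4.3. Existence of a fast chain

Let $\gamma$ be a most likely value of the gain of $n$ steps under $Q$. Thus $\gamma=n$ under (NNN), and $\gamma$ is a binomial mode under (NN). In both cases $|\gamma\log z-n|\le\log z$.

Call an $n$-step chain *good* if its schedule is regular, its gain is $\gamma$, and

$$-n\delta\le S_n\le-n\delta+1,\qquad S_j\le jS_n/n\quad(0\le j\le n).\tag{4.6}$$

This is a property of the schedule alone.

**Proposition 4.3.** *A good chain exists with probability at least $e^{-a}$, where $a:=2a_0+\ell^2$.*

*Proof.* Let $Z$ be the number of chains that are good and optimal.

**Step 1. First moment.** Under $Q$, the gain equals $\gamma$ with probability at least $1/(n+1)$. The variable $\lambda t_n$ is independent of the gain and has the $\mathrm{Gamma}(n,1)$ law. The first condition in (4.6) places it in a unit interval within $O(D^{1/4})$ of its mean, which has probability at least $cn^{-1/2}$.

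Both conditions are invariant under cyclic shifts of the steps. At least one shift satisfies the second condition in (4.6), namely a shift to an index maximizing $S_j-jS_n/n$. Lemma 4.1 therefore gives $Q(\text{good})\ge cn^{-5/2}$. By (2.1) and Proposition 4.2,

$$\mathbb EZ\ge cn^{-5/2}e^{-a_0}.$$

**Step 2. Second moment.** Let $Q_j$ be the law of two $Q$-chains $\pi,\pi'$ that share their first $j$ steps and continue independently. Let $\theta_j$ be the probability, averaged over $Q_j$, that both are optimal in $\Pi\cup\pi\cup\pi'$.

The density of $Q_j$ is $e^{S_n+S_n'-S_j}$. Property (T), the Mecke formula and (4.6) therefore give

$$\mathbb EZ^2\le\sum_{j=0}^ne^{(2n-j)\delta+1}\,\theta_j.$$

Call the pair *separated* if every $x'_i$ with $i\ge j+d$ is at distance greater than four from every site of $\pi$. By Lemma 2.2(a), this fails with probability at most

$$Cn^2(D+1)^4e^{-cd}\le e^{-2n\delta}.$$

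If both chains are optimal, then $\Pi$ satisfies the local events of both. For a separated pair, the events $\mathcal C_i$ with $i<n$ and the events $\mathcal C_i'$ with $j+d<i<n$ are all independent. The two corresponding products of factors are also independent under $Q_j$. By (3.1),

$$\theta_j\le Q\Big[\prod_{i<n}c_i\Big]\,Q\Big[\prod_{j+d<i<n}c_i\Big]+e^{-2n\delta}\le Ce^{-(2n-j)\delta},$$

where we used $d\delta=O(1)$ and $n\le D^2$.

Thus $\mathbb EZ^2\le Cn$, and

$$\mathbb P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge cn^{-6}e^{-2a_0}\ge e^{-a}.\qquad∎$$

## 5. Amplification: proof of Theorems 1.1 and 1.2

We first produce many separated starting sites, and then show that attempts from these sites are nearly uncorrelated. In both lemmas, $L$ is an integer with $\ell^2\le L\le\sqrt d$.

**Lemma 5.1 (Separated sites).** *With probability at least $1-2e^{-L}$, there are $2^L$ sites at mutual distance at least $L$, each of which is the final site of a chain ending by time $t_*:=20L/d$.*

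*Proof.* We grow a binary tree of depth $2L$ from $(0,0)$. Each particle has a set of frozen coordinate axes, which is empty for the root.

From its birth, a particle at $x$ watches the neighbors of $x$ in the positive directions of its unfrozen axes. It waits until two of these sites have received a point. The first points at those two sites are its children. Each child inherits the frozen axes and also freezes both axes just used.

Different particles watch disjoint sets of sites. For particles in different generations, the coordinate sums of these sites differ. For particles in the same generation, the sites differ on the two axes frozen when their lines split.

Revealing the tree one generation at a time, we therefore always inspect fresh Poisson processes. In particular, the two new axes are uniform among the unfrozen ones, of which there are at least $d/2+1$.

From each particle of generation $L$, follow first children down to generation $2L$. This selects $2^L$ particles. Each of their birth times is dominated by a sum of $4L$ independent exponentials of rate $d/2$. The probability that one of them exceeds $t_*$ is at most

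$$2^L\,2^{4L}e^{-dt_*/4}\le e^{-L}.$$

Each selected site is a $0$–$1$ vector with $2L$ ones. Fix two selected particles, and condition on generations up to $L$ and on the line of the first. Each of the last $L$ axes of the second belongs to the support of the first with conditional probability at most $4L/d$.

If at most $L/2$ of these axes do so, the two sites are at distance at least $L$. A union bound over pairs gives failure probability at most $4^L2^L(4L/d)^{L/2}\le e^{-L}$. ∎

Let $A_y$ be the increasing event that there is a good chain rooted at $(y,0)$. Optimality is not required here.

**Lemma 5.2 (Decorrelation).** *There is an absolute $c_1\in(0,\log2)$ such that, whenever $y,y'$ are at distance at least $L$,*

$$\mathbb P(A_y\cap A_{y'})\le\mathbb P(A_y)\mathbb P(A_{y'})+e^{-c_1L}.$$

*Proof.* By the BK inequality, it suffices to bound the probability that good chains from the two roots have a common point.

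Suppose that their first common point is reached after $j$ and $j'$ steps, with $j\ge j'$. Then $j\ge L/2$. Cut both chains at that point, and delete it from the first. We obtain disjoint chains with $j-1$ and $j'$ steps whose final sites are equal or adjacent. By (R1), both have final value of $S$ at least $-2f(j)$.

By the Mecke formula and Lemma 2.2(a), the expected number of such pairs is at most

$$C(D+1)e^{4f(j)-c\min(j,d)}.$$

Sum over $j$, $j'$ and the two orders of the roots, and apply (4.1). ∎

*Proof of Theorems 1.1 and 1.2.* Take $L=\lceil3a/c_1\rceil$. Since $\ell^2\le a\le D^{1/4}$, both lemmas apply.

Condition on $\Pi$ up to time $t_*$. On the event of Lemma 5.1, choose $2^L$ sites as in that lemma. Let $Y$ count those from which a good chain starts at time $t_*$. Proposition 4.3, Lemma 5.2 and Chebyshev's inequality bound the conditional probability of $Y=0$ by

$$2^{-L}e^a+e^{2a-c_1L}\le2e^{-a}.$$

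A good chain has gain $\gamma$ and duration at most $(\gamma\log z+n\delta)/\lambda$. Hence

$$\mathbb EH_t\ge(1-4e^{-a})\gamma\qquad\text{for }t=t_*+\frac{\gamma\log z+n\delta}{\lambda}.$$

We have $\lambda t_*\le Ca$, $e^{-a}\le1/n$ and $\gamma\log z=n+O(\log D)$. Lemma 2.1 therefore gives

$$v(\mathbb Z^d)\ge v^\star(1-\delta-Ca/n).$$

Since $D^{-4/3}\le a/n$, combining this with Proposition 3.2 yields

$$v(\mathbb Z^d)=v^\star\big(1-\delta+O(a/n)\big).$$

Under (NN), $a/n=O(1/(D\log D))$ and $v^\star/D=1/(\log z_d-1)$. Lemma 3.1 gives

$$v_{\rm nn}(\mathbb Z^d)=z_d-\frac5{\log z_d}+O\big((\log d)^{-2}\big).$$

Under (NNN), $a=\ell^2$ and $v^\star=e(D+1)$. Lemma 3.1 gives

$$v_{\rm nnn}(\mathbb Z^d)=e(D+1)-3-\frac1e-\frac{2e}{e+1}+O(\ell^2D^{-1/4}).$$

This proves both theorems. ∎

## 6. Transitive graphs: proof of Theorem 1.3

We work under (NNN), and write $q=q(G)$ and $\lambda=e(\Delta+1)$.

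**Upper bound.** Formula (2.1) remains valid when, under $Q$, the sites follow the walk $P$ and the durations are independent $\mathrm{Exp}(\lambda)$ variables. Here $S_k=k-\lambda t_k$.

An optimal chain has no point of $\Pi$ in $(N[x_{i-1}]\cap N[x_{i+1}])\times(t_{i-1},t_i)$. Given the chain, these events are independent and have probabilities $e^{-K_is_i}$, where

$$K_i=|N[x_{i-1}]\cap N[x_{i+1}]|=(\Delta+1)^2P^2(x_{i-1},x_{i+1}).$$

By transitivity and the Markov property, the factors with odd $i$ are independent and identically distributed under $Q$. Since $K_1\le\Delta+1$ and $Q[K_1]=(\Delta+1)q$, their mean is

$$1-Q\Big[\frac{K_1}{\lambda+K_1}\Big]\le1-\frac q{e+1}\le e^{-q/4}.$$

If $H_t\ge k$, some optimal $k$-step chain ends by time $t$. Thus

$$\mathbb P(H_t\ge k)\le\exp\big(\lambda t-k-\lfloor k/2\rfloor q/4\big).$$

It follows that $v_{\rm nnn}(G)\le\lambda/(1+q/8)$. This also proves the "only if" assertion.

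**Lower bound.** We have $P^2(o,o)=1/(\Delta+1)$. The spectral theorem and the Cauchy–Schwarz inequality therefore give

$$(\Delta+1)P^k(o,o)\le\sqrt q\qquad(k\ge3).\tag{6.1}$$

Consider a branching process started from one individual at $o$. From its birth, an individual at $x$ has its own rate-one Poisson clock at each site of $N[x]$. Every ring produces a child at that site.

At time $t=T/(\Delta+1)$, the genealogy is a rate-one Yule tree at time $T$. Its population has second moment at most $2e^{2T}$. Its largest generation $M_T$ satisfies $M_T/T\to e$ almost surely [Kin75].

Construct $\Pi$ by using, at each site and time, the clock of the oldest individual that has a clock there. Use an auxiliary clock when there is none. The choice is predictable, so $\Pi$ is a Poisson process. Unless some clock rings by time $t$ at a site shared by two individuals, every ancestral line is a chain, and $H_t\ge M_T$.

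Given the genealogy, two individuals at tree distance $k\ge1$ have sites $x,x'$ satisfying

$$\mathbb E|N[x]\cap N[x']|=(\Delta+1)^2P^{k+2}(o,o)\le(\Delta+1)\sqrt q,$$

by (6.1). The expected number of rings at shared sites is therefore at most $2Te^{2T}\sqrt q$.

Suppose that $q\to0$. For fixed $T$, the variable $M_T$ is integrable and its law does not depend on $G$. Lemma 2.1 then gives

$$\liminf\frac{v_{\rm nnn}(G)}{\Delta+1}\ge\frac{\mathbb EM_T}{T}.$$

Let $T\to\infty$ and apply Fatou's lemma. ∎

## 7. Discussion and open problems

1. **Further corrections.** The exponent $1/5$ in Theorem 1.2 comes from our choice of $n$. The detours first omitted in Section 3 have probability of order $d^{-2}$ per step, which suggests that the true remainder is $O(1/d)$.

2. **Fixed dimension.** Our results are asymptotic in $d$. They do not decide the conjecture of Mansour, Rastegar and Roitershtein [MRR19] that the (NNN) speed on long cycles tends to $4$.

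3. **The nearest-neighbor rule on other graphs.** It would be interesting to find the analogue of Theorem 1.3 for (NN). A bounded window no longer suffices, because a fast chain makes about $\log\Delta$ lateral steps for each unit of gain.

## Appendix A. Proofs of the auxiliary estimates

### A.1. Proof of Lemma 2.2

For (a), first consider simple random walk. The steps of a closed walk of length $2r$ can be matched into opposite pairs. Together with the Cauchy–Schwarz inequality, this bounds every $2r$-step transition probability by

$$(2r-1)!!\,D^{-r}\le(r/D)^r\le2^{-r}\qquad(r\le d).$$

The largest transition probability is nonincreasing in the number of steps, which proves (a) for simple random walk. In general, at least $k/4$ steps are nonzero except with probability $e^{-k/8}$. Conditioning on their number proves (a).

For (b), a sequence in $\mathcal N^k$ with sum zero can be specified by an involution of $\{1,\dots,k\}$ and one unit vector for each two-cycle. There are thus at most $k^kD^{\lfloor k/2\rfloor}$ such sequences, and each has probability at most $D^{-k}$. ∎

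### A.2. Proof of Lemma 2.3

We use the induction from the Lovász local lemma [EL75]. Write $Z(I)=\mathbb E\prod_{i\in I}c_i$. We claim that

$$Z(I\cup\{i\})\ge(1-2\eta)Z(I)\qquad(i\notin I).\tag{A.1}$$

Indeed, by independence and induction on $|I|$,

$$Z(I)-Z(I\cup\{i\})\le\eta\,Z(I\setminus\{i-1,i+1\})\le\eta(1-2\eta)^{-2}Z(I)\le2\eta Z(I).$$

For (b), drop the at most $m+1$ factors that share a variable with $F$. Use independence, and then restore these factors by (A.1).

For (a), let $Z_i=Z(\{1,\dots,i\})$, with $Z_i=1$ for $i\le0$ and $c_0=1$. Then

$$Z_{i-1}-Z_i=\mathbb E(1-c_i)\,Z_{i-2}-\mathbb E\Big[(1-c_i)(1-c_{i-1})\prod_{r\le i-2}c_r\Big].$$

The last expectation lies between $0$ and $\eta^2Z_{i-3}$. By (A.1),

$$Z_i/Z_{i-1}=1-\mathbb E(1-c_i)+O(\eta^2).$$

Taking logarithms and summing proves (a). ∎
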